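\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bX}{\mathbf X}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\hat{\mathcal S}}
\newcommand{\tS}{\tilde{\mathcal S}}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ro}{\mathcal R_{\mathrm{orig}}}
\newcommand{\Rt}{\mathcal R_{\mathrm{twin}}}
\newcommand{\CI}{\mathrm{CI}}
\DeclareMathOperator{\FCR}{FCR}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Exchangeable Twins: Exact False Coverage Rate Control with Oracle-Length Post-Selection Intervals}
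\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Post-selection inference attaches confidence intervals to coefficients that were chosen by looking at the data. TwinPoSI calibrates such intervals on $B$ synthetic datasets, or statistical twins. Its false coverage rate (FCR) is at most $q+\sqrt{\pi/(8B)}+o(1)$, provided that the twins do not understate the true risk. We remove both the proviso and the error terms by changing the twin. In a Gaussian linear model with known variance, one \emph{exchangeable twin} gives closed-form intervals with FCR exactly $q$ for features selected from the twin, and at most $q$ for features selected from the original data. This holds in finite samples for every selection rule, coefficient vector and full-rank design. A bias allowance extends the upper bound to all designs. Under weak correlation and stable selection the intervals attain the oracle length, so the $\sqrt2$ inflation of data fission disappears. We also determine the limits of the original method. Its sharp Monte Carlo error is asymptotic to $\sqrt{q(1-q)/(2\pi B)}$, and a rank rule removes this error for every $B$. Its proviso cannot be dropped: for the LASSO with an orthogonal design, its FCR can tend to $\sqrt q$ under the global null, and to one despite exact support recovery.
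\end{abstract}

\section{Introduction}
When the same data are used to select features and to estimate their effects, the usual confidence intervals (CIs) can miss their targets too often. Post-selection inference aims to repair this while keeping the intervals short.

We work in the linear model $\by=\bX\bbeta^*+\beps$, with a fixed $n\times p$ design $\bX$ and $\beps\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I_n)$. Let $\cS$ be the support of $\bbeta^*$ and $\hS$ a selected set. The targets are the \emph{population-based} coefficients $\beta_j^*$, $j\in\hS$. The error criterion is the false coverage rate \citep{BY},
\[
\FCR=\Ex\left[\frac{|\{j\in\hS:\beta_j^*\notin\CI_j\}|}{|\hS|\vee1}\right],
\]
with nominal level $q\in(0,1)$. We write $z_a=\Phi^{-1}(a)$.

Existing finite-sample methods pay for validity in different ways. Simultaneous intervals \citep{Berk} and level adjustments \citep{BY,Xu} widen with the number of candidate features. Conditional methods, with or without randomization, need the selection event or the selection probability as a function of the data \citep{Lee,FST,TT,PFT}. Data fission accepts any selection rule, but with an even split of information its intervals are $\sqrt2$ times the oracle length \citep{RY,Leiner}.

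\citet{WLL} proposed TwinPoSI to avoid these costs. It widens initial intervals until their estimated FCR, computed on $B$ datasets simulated from the fitted model, falls to $q$. Their main result (Theorem~2) states that, for every $\tau>0$,
\begin{equation}\label{eq:old}
\FCR\le q+\sqrt{\frac{\pi}{8B}}+\tau+\pr(\delta_n>\tau).
\end{equation}
Here $\delta_n$ is the largest amount by which the simulated risk falls short of the true risk. Their \emph{tail-domination assumption} is that $\delta_n\to0$ in probability. They give sufficient conditions for it, and list checking it from data as an open problem. They also prove oracle length in one orthogonal example with known $\sigma$.

In this paper we obtain finite-sample FCR control without tail domination, and we keep the oracle length. We add an independent copy $\bom$ of the noise to $\by$. Given $\by+\bom$, the unknown noise $\beps$ and the known noise $\bom$ are exchangeable. Any selection based on $\by+\bom$ therefore biases them equally, and the known errors can calibrate the unknown ones. A counting argument makes the calibration exact under arbitrary correlation (Theorem~\ref{thm:exact}). Under weak correlation the intervals match those of an oracle that sees the true errors (Theorem~\ref{thm:length}). For TwinPoSI itself, we find the best Monte Carlo term in \eqref{eq:old} (Theorem~\ref{thm:sharp}) and show that FCR control fails without tail domination (Theorem~\ref{thm:lasso}).

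Several ingredients are borrowed. The pair $\by\pm\bom$ is that of data fission. Conditioning on the part of a Gaussian vector orthogonal to one coordinate follows \citet{Lee} and \citet{FL}. Counting errors through observable, exchangeable copies is the idea behind knockoffs \citep{BC}. \citet{AKP} shorten intervals by requiring coverage only on average. To our knowledge, the intervals \eqref{eq:ci} and their exact FCR identity are new.

Section~\ref{sec:plugin} treats the original calibration. Section~\ref{sec:method} describes the new procedure, and Section~\ref{sec:theory} gives its FCR and length guarantees. Section~\ref{sec:disc} discusses limitations. All proofs are in the appendices.

\section{Guarantees and Limits of Plug-in Twins}\label{sec:plugin}
We first recall TwinPoSI. A procedure $\mathcal E$ gives $\hat\bbeta=\mathcal E(\by,\bX)$, with support $\hS$. It is refitted to $R$ bootstrap samples and $B$ twins, all drawn independently from $\mathcal N(\bX\hat\bbeta,\hat\sigma^2\mathbf I_n)$. The two \emph{offsets} of feature $j$ are the $q/2$ and $1-q/2$ empirical quantiles of the bootstrap deviations $\hat\beta_j-\hat\beta_j^{(r)}$; we take quantiles to be order statistics. Adding the offsets to $\hat\beta_j$ gives an initial interval for $\beta_j^*$. Adding them to a twin's estimate gives an initial interval for the twin's target $\hat\beta_j$.

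Call the distance from a target to its initial interval the \emph{score}. Let $L_0(t)$ be the fraction of selected features with score above $t$ in the original data, and $L_b(t)$ the same fraction in twin $b$, with $0/0=0$. TwinPoSI widens each initial interval at both ends by
\[
\hat T=\inf\Big\{t\ge0:B^{-1}\sum_{b=1}^BL_b(t)\le q\Big\}.
\]
Let $\mathcal C$ be generated by the bootstrap noise, and let $\mathcal G\supseteq\mathcal C$ contain everything determined before the twins are drawn. Then
\[
\Ro(t)=\Ex[L_0(t)\mid\mathcal C],\quad
\Rt(t)=\Ex[L_1(t)\mid\mathcal G],\quad
\delta_n=\sup_{t>0}[\Ro(t)-\Rt(t)]_+ .
\]

\subsection{The Sharp Monte Carlo Error}
A \emph{monotone rule} is a coordinatewise nonincreasing map $\psi:[0,1]^B\to\{0,1\}$, possibly drawn at random independently of all else. It sets $\hat T=\inf\{t\ge0:\psi(L_1(t),\dots,L_B(t))=1\}$. Define
\begin{gather*}
g_\psi(u)=\sup\big\{\pr(\psi(\xi_1,\dots,\xi_B)=1):\ \xi_b\text{ i.i.d.\ in }[0,1],\ \Ex\xi_1\ge u\big\},\\
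\Gamma_\psi=\int_0^1g_\psi(u)\,du .
\end{gather*}
TwinPoSI uses the \emph{average rule} above. We also consider a \emph{rank rule}. From each twin, take the score of one uniformly chosen selected feature, or zero if none is selected. Let $\hat T$ be the $K$th largest of these scores, where $K=\lfloor q(B+1)+V\rfloor$ and $V$ is uniform on $(0,1)$. Put $\hat T=\infty$ if $K=0$ and $\hat T=0$ if $K=B+1$. Drawing one observation per group is a device from hierarchical conformal prediction \citep{Dunn}.

\begin{theorem}\label{thm:sharp}
Let the initial endpoints be finite and the twins i.i.d.\ given $\mathcal G$.
\begin{enumerate}[label=(\alph*)]
\item Every monotone rule satisfies $\FCR\le\Gamma_\psi+\tau+\pr(\delta_n>\tau)$ for all $\tau>0$.
\item The constant $\Gamma_\psi$ is best possible. For fixed $B$, $R$ and $\epsilon>0$, there are orthogonal designs and procedures $\mathcal E$ for which $\delta_n\to0$ in probability and $\liminf_n\FCR\ge\Gamma_\psi-\epsilon$.
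\item For the average rule, $q+\frac{1-q}{B+1}\le\Gamma_\psi<q+\sqrt{\pi/(8B)}$, and as $B\to\infty$,
\[
\Gamma_\psi=q+(1+o(1))\sqrt{\frac{q(1-q)}{2\pi B}} .
\]
\item For the rank rule, $\Gamma_\psi=q$ for every $B\ge1$.
\end{enumerate}
\end{theorem}

At $q=0.1$, part (c) lowers the leading constant in \eqref{eq:old} by a factor of $5.2$. Part (d) removes the Monte Carlo term under the same hypotheses, with finite intervals whenever $B\ge1/q-1$. The rate in (c) is slower than the $1/B$ of conformal risk control \citep{CRC}. That theory needs exchangeable loss curves, whereas tail domination constrains only their means. The proof is in Appendix~\ref{app:sharp}.

\subsection{A LASSO Example Where FCR Control Fails}
Let $\bX^\top\bX=n\mathbf I_p$ and $\hat\sigma=\sigma$. Let $\mathcal E$ be the LASSO, which soft-thresholds $\bX^\top\by/n$ at $\lambda$. Put $\Lambda=\sqrt n\lambda/\sigma$ and $\mu_j=\sqrt n\beta_j^*/\sigma$. Fix $\epsilon\in(0,1)$ and suppose that each feature is
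\[
\text{null: }\mu_j=0,\qquad
\text{moderate: }\epsilon\le|\mu_j|/\Lambda\le2-\epsilon,\qquad
\text{or strong: }|\mu_j|/\Lambda\ge2+\epsilon .
\]
Let $N_0,N_1,N_2$ be the expected numbers selected from these three groups, and $N$ their sum.

\begin{theorem}\label{thm:lasso}
Suppose that $\Lambda,N,R\to\infty$ and $N_k/N\to\pi_k$. For any sequence $B\ge1$, TwinPoSI satisfies
\[
\FCR\longrightarrow\pi_0\sqrt q+\pi_1+\pi_2\,q .
\]
Hence it controls the FCR asymptotically in this setting if and only if $\pi_2=1$.
\end{theorem}

The efficiency example of \citet{WLL} has signals of size $4\lambda$ and $\pi_2=1$. If the size is changed to $1.5\lambda$, the FCR tends to one. This can happen even under exact support recovery: take $\Lambda=2\sqrt{\log p}$ and $\lfloor p^{1/4}\rfloor$ signals of size $1.5\lambda$. Under the global null with $q=0.1$, the limit is $0.316$. Inconsistency of the LASSO bootstrap is known \citep{CL}; Theorem~\ref{thm:lasso} shows that the calibration stage does not repair it. The proof is in Appendix~\ref{app:lasso}.

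\section{The Exchangeable-Twin Methodology}\label{sec:method}
\subsection{Exchangeable Twins}
From now on $\sigma$ is known.

\begin{definition}
An \emph{exchangeable twin} is $\tilde\by=\by+\bom$, where $\bom\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I_n)$ is independent of $\by$.
\end{definition}

This is the statistical twin of the saturated fit. From $(\tilde\by,\bX)$, choose in any measurable way a selected set $\tS$, of size $m$, and a \emph{working model} $\cM\supseteq\tS$. Let $\bv_j^\top\by$ be the least-squares coefficient of feature $j$ in the model $\cM\cup\{j\}$, whose columns we require to be linearly independent. Put
\[
\theta_j=\bv_j^\top\bX\bbeta^*,\qquad s_j=\sigma\|\bv_j\|_2,\qquad
\rho_{jk}=\frac{\bv_j^\top\bv_k}{\|\bv_j\|_2\|\bv_k\|_2}.
\]
If $\cS\subseteq\cM$, then $\theta_j=\beta_j^*$. When $\bX$ has full column rank we take $\cM=\{1,\dots,p\}$, so this always holds. For any $p$, the choice $\cM=\tS$ gives the projection-based coefficients of the selected model. The vectors $\bv_j$, $j\in\tS$, are linearly independent, so $|\rho_{jk}|<1$ for distinct $j,k\in\tS$.

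The standardized errors of the original data and of the twin are
\[
Z_j=\bv_j^\top\beps/s_j\quad\text{(unobserved)},\qquad
W_j=\bv_j^\top\bom/s_j\quad\text{(observed)}.
\]
As a fallback we use the data fission interval $F_j(\alpha)=[\bv_j^\top(\by-\bom)\pm\sqrt2\,s_jz_{1-\alpha/2}]$.

\subsection{The Procedure}
Fix a tolerance $\eta\in(0,q/4)$. It is used only in Steps 2 and 3.

\paragraph{Step 1: Intervals for features selected from the twin.}
Let $\alpha\in(0,1)$ be a level. If $\alpha m<1$, set $\CI_j(\alpha)=F_j(\alpha)$. Otherwise draw an independent uniform $V$ on $(0,1)$ and put $\kappa=\lfloor\alpha m+V\rfloor$. For $j\in\tS$, let $b_j^\pm$ be the $\kappa$th largest entry of the list consisting of zero and
\begin{equation}\label{eq:list}
\frac{|U_{jk}|}{1\mp\rho_{jk}\sgn(U_{jk})},\qquad
U_{jk}=W_k-\rho_{jk}W_j,\qquad k\in\tS\setminus\{j\}.
\end{equation}
The interval is
\begin{equation}\label{eq:ci}
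\CI_j(\alpha)=\big[\bv_j^\top\by-s_jb_j^+,\ \bv_j^\top\by+s_jb_j^-\big].
\end{equation}
For an orthogonal design, $b_j^\pm$ is simply the $\kappa$th largest absolute twin error among the other selected features. To report on $\tS$, use $\alpha=q$.

\paragraph{Step 2: Intervals for features selected from the original data.}
Let $\hS$ be any data-dependent set. Check whether the twin reproduces it, in the sense that
\begin{equation}\label{eq:check}
|\hS\triangle\tS|\le\eta m .
\end{equation}
If so, report $\CI_j(q-2\eta)$ for $j\in\hS\cap\tS$, and $[\bv_j^\top\by\pm s_jz_{1-q/2}]$ for $j\in\hS\setminus\tS$. If not, report $F_j(\eta/p)$ for all $j\in\hS$.

\paragraph{Step 3: Bias allowance, only when $\bX$ lacks full column rank.}
Here $\bbeta^*$ is not identified without a restriction. Suppose it lies in a known closed set $\Theta$, such as the $s$-sparse vectors, and scale the columns of $\bX$ to norm $\sqrt n$. Put
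\[
\mathcal D=\big\{\bbeta\in\Theta:\|\bX^\top(\by-\bX\bbeta)\|_\infty\le\sigma\sqrt{2n\log(2p/\eta)}\big\}.
\]
Let $\mathcal A$ be the reported set, either $\tS$ or $\hS$. Let $\hat t$ be the supremum over $\bbeta\in\mathcal D$ of the $(\lfloor\eta|\mathcal A|\rfloor+1)$th largest of $|\bv_j^\top\bX\bbeta-\beta_j|$, $j\in\mathcal A$, with $\hat t=0$ if $\mathcal D$ or $\mathcal A$ is empty. Run the preceding steps with $q-2\eta$ in place of $q$, and widen both ends of each interval by $\hat t$.

\section{Theoretical Properties of Exchangeable Twins}\label{sec:theory}
\subsection{Finite-Sample FCR Control}
Our main result needs no condition on the selection rule or the signal strength.

\begin{theorem}\label{thm:exact}
For all $n$, $p$, $\bX$ and $\bbeta^*$, and all choices of $\tS$, $\cM$ and $\hS$ as in Section~\ref{sec:method}:
\begin{enumerate}[label=(\alph*)]
\item For every $\alpha\in(0,1)$, on the event $\{\tS\ne\emptyset\}$,
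\[
\Ex\left[\frac{|\{j\in\tS:\theta_j\notin\CI_j(\alpha)\}|}{|\tS|}\ \middle|\ \tilde\by\right]=\alpha .
\]
\item The intervals of Step 2 have FCR at most $q$ for the targets $\theta_j$, $j\in\hS$.
\item If $\bX$ has full column rank, (a) and (b) hold with $\beta_j^*$ in place of $\theta_j$. Otherwise the intervals of Step 3 have population-based FCR at most $q$ for every $\bbeta^*\in\Theta$.
\end{enumerate}
\end{theorem}

All three error terms in \eqref{eq:old} are gone, and only one twin is needed. The observable check \eqref{eq:check} takes the place of tail domination. Its failure lengthens the intervals but does not affect the guarantee. The proof, in Appendix~\ref{app:exact}, shows that $\CI_j$ misses with the same probability with which $|W_j|$ ranks among the $\kappa$ largest twin errors. These probabilities sum to $\kappa$.

\subsection{Asymptotic Efficiency of Confidence Intervals}
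Let $Q(x)$ be the $\lceil xm\rceil$th largest of $|Z_j|$, $j\in\tS$. An oracle that knows the targets would use the multiplier $Q(q)$ to make a fraction $q$ of the least-squares intervals miss, up to rounding. We measure dependence by
\[
r=\max_{j\in\tS}\ \frac1m\sum_{k\in\tS\setminus\{j\}}\rho_{jk}^2 .
\]

\begin{theorem}\label{thm:length}
Suppose that $\alpha\to q$, and that $m\to\infty$ and $r\,(1+\max_{j\in\tS}W_j^2)\to0$ in probability.
\begin{enumerate}[label=(\alph*)]
\item For each $0<\epsilon<\min(q,1-q)$, with probability tending to one,
\[
(1-\epsilon)Q(q+\epsilon)-\epsilon\le b_j^\pm\le(1+\epsilon)Q(q-\epsilon)+\epsilon
\quad\text{for all }j\in\tS .
\]
\item Suppose also that there are nonrandom sets $\cS_0\subseteq\cM_0$ with $\pr(\cM=\cM_0)\to1$ and $|\tS\triangle\cS_0|=o_{\pr}(m)$. Then the intervals of Step 1 have length $(1+o_{\pr}(1))\,2z_{1-q/2}\,s_j$, uniformly in $j$. If moreover $|\hS\triangle\cS_0|=o_{\pr}(m)$ and $\eta\to0$ slowly enough, so do those of Step 2.
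\item In the setting of Theorem~\ref{thm:lasso} with $\pi_2=1$, let $\tS$ be selected by the LASSO on $\tilde\by$ with penalty $\sqrt2\lambda$. Then the conditions on $m$, $r$, $\cM$, $\tS$ and $\hS$ above all hold, and $s_j=\sigma/\sqrt n$.
\end{enumerate}
\end{theorem}

Part (a) allows any amount of selection bias. For a full-rank design, $\max_jW_j^2=O_{\pr}(\log p)$, so the dependence condition holds if $r\log p\to0$. Part (b) gives oracle length for correlated designs and general selection rules. The intervals are then shorter than those of data fission by a factor of $\sqrt2$, for the same selected set and the same exact FCR.

By part (c), the new method attains the oracle length in every case of Theorem~\ref{thm:lasso} in which TwinPoSI is valid. This includes the example of \citet{WLL}. The same proof applies when the signals in that example are $1.5\lambda$, because $1.5>\sqrt2$.

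When $p>n$, the bias allowance can be negligible even if many signals are too weak to be selected.

\begin{proposition}\label{prop:hd}
Let $\Theta$ be the set of $s$-sparse vectors, with $s\to\infty$ and $\bbeta^*\in\Theta$. Let $\mathcal A=\cM=\tS$ be the support of an estimator $\tilde\bbeta$ computed from $\tilde\by$. Suppose that, for constants $0<c<C$:
\begin{enumerate}[label=(\roman*)]
\item $\pr(cs\le m\le Cs)\to1$ and $\|\tilde\bbeta-\bbeta^*\|_2=O_{\pr}(\sigma\sqrt{s\log p/n})$;
\item the eigenvalues of $\bX_H^\top\bX_H/n$ lie in $[1-\zeta,1+\zeta]$ whenever $|H|\le(C+2)s$, where $\zeta^2\log p\to0$.
\end{enumerate}
If $\eta\to0$ slowly enough, then $\hat t=o_{\pr}(\min_{j\in\tS}s_j)$ and Theorem~\ref{thm:length}(a) applies.
\end{proposition}

The upper bounds in (i) are standard for the LASSO \citep{ZH}. For designs with $\zeta^2=O(s\log p/n)$, the usual order for independent Gaussian entries, (ii) holds when $s\log^2p=o(n)$. Both results are proved in Appendix~\ref{app:length}.

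\section{Discussion}\label{sec:disc}
A plug-in twin is useful when the fitted model is close enough to the truth, and Theorem~\ref{thm:lasso} shows that this can fail in simple LASSO problems. An exchangeable twin relies on a symmetry that holds at every parameter value, which is why its calibration is exact.

The results have limitations. First, they use Gaussian errors with known variance. Second, the exact identity concerns features selected at twice the original noise variance. For features selected from $\by$, validity always holds, but the intervals are short only when \eqref{eq:check} passes. Third, under heavy selection bias $Q(q)$ is itself large, and data fission can be shorter. Fourth, $\hat t$ may be hard to compute, although any upper bound on it preserves validity. We report no simulations.

It would be useful to treat estimated variances, and to find an exact calibration that reaches the oracle length with less added noise.

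\appendix
\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
Write $g=g_\psi$. It is nonincreasing, and $g(u)=g(0)$ for $u<0$.

\paragraph{Part (a).}
Draw $J$ uniformly from $\hS$ and let $e$ be its score, with $e=0$ if $\hS=\emptyset$. Then $\FCR=\pr(\hat T<e)$ and $\Ro(t)=\pr(e>t\mid\mathcal C)$. The $L_b$ are nonincreasing step functions, so
\begin{equation}\label{eq:miss}
\{\hat T<e\}=\{e>0,\ \psi(L_1(e-),\dots,L_B(e-))=1\}.
\end{equation}
On $\{e>0\}$ put $P=\Ro(e-)$. The probability integral transform, applied given $\mathcal C$, yields $\pr(e>0,P\le u)\le u$. Given $\mathcal G$ and $J$, the $L_b(e-)$ are i.i.d.\ with mean $\Rt(e-)$, and this mean is at least $P-\tau$ when $\delta_n\le\tau$. Hence
\[
\FCR-\pr(\delta_n>\tau)\le\Ex[g(P-\tau);\,e>0]\le\int_0^1g(u-\tau)\,du\le\tau+\Gamma_\psi .
\]

\paragraph{Part (b).}
Fix an integer $M\ge2$ and put $u_i=(M-i+1)/M$. For $2\le i\le M$, choose a law on $[0,1]$ with mean at least $u_{i-1}$ under which $\pr(\psi=1)\ge g(u_{i-1})-1/M$. Round its values down to multiples of $1/M$, and call the result $\nu_i$. Its mean is at least $u_i$, and rounding does not decrease $\pr(\psi=1)$. Let $\nu_1$ be the point mass at one.

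Take $\bbeta^*=\mathbf 0$, $\hat\sigma=\sigma=1$ and $\bX^\top\bX=n\mathbf I_p$, with the features divided into $\lfloor\sqrt n\rfloor$ blocks of size $M$. For large $n$ there is a unit vector $\mathbf a$ orthogonal to the columns of $\bX$. Under any coefficient vector, $\mathbf a^\top\by$ is standard normal and independent of $\bX^\top\by$. The procedure $\mathcal E$ uses it as a seed to generate, independently, a uniform block, a uniform $I\in\{1,\dots,M\}$, and $\xi^{(i)}\sim\nu_i$ for each $i$. Let $k$ be the integer nearest to $\|\bX^\top\by/n\|_\infty$, capped at $M$. The output is zero off the chosen block. On the block:
\begin{itemize}
\item if $k=0$, all coordinates equal $I$;
\item if $k\ge1$, then $M\xi^{(k)}$ coordinates equal $2M$ and the others equal $2k-1$.
\end{itemize}

Below, $I$ is the value generated from the original data. Given $\mathcal C$, with probability $1-o(1)$ the original data have $k=0$ and a block that no bootstrap sample uses. Both offsets on this block are then $I$, so every original score is $2I$. Thus $\Ro(t)=\pr(2I>t)+o(1)$, uniformly in $t$.

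Now condition on $\mathcal G$, and suppose the original data have $k=0$ and $I=i$. With probability $1-o(1)$, a twin has $k=i$ and a block used by neither the original data nor a bootstrap sample. Its offsets and targets then vanish, so its scores equal its estimates. Up to a uniform $o(1)$, $\Rt$ therefore equals one on $[0,2i-1)$ and is at least $u_i$ on $[2i-1,2M)$. Also $\pr(2I>t)$ is at most $u_i$ for $t\ge2i-1$ and is zero for $t\ge2M$. Hence $\delta_n\to0$ in probability.

The conditional law of $L_b(2i-)$ tends to $\nu_i$ in total variation. By \eqref{eq:miss},
\[
\liminf_n\FCR\ge\frac1M\sum_{l=2}^Mg(l/M)-\frac1M\ge\Gamma_\psi-\frac3M .
\]
Take $M\ge3/\epsilon$.

\paragraph{Part (c).}
We have $g=1$ on $[0,q]$. For $u>q$, the law on $\{q,1\}$ with mean $u$ and Hoeffding's inequality give
\[
\Big(\frac{1-u}{1-q}\Big)^B\le g(u)\le e^{-2B(u-q)^2}.
\]
Integrating over $(q,1]$ proves the two bounds.

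Fix $x>0$ and let $u=q+x/\sqrt B$. By scaling down, it suffices to consider laws with mean exactly $u$. Their variance $v$ is at most $u(1-u)$, and their third absolute central moment is at most $v$. If $v\le B^{-1/2}$, Chebyshev's inequality bounds $\pr(\psi=1)$ by $B^{-1/2}/x^2$. Otherwise the Berry--Esseen theorem bounds it by $\Phi(-x/\sqrt{u(1-u)})+O(B^{-1/4})$. Bernoulli laws attain this bound in the limit, so $g(q+x/\sqrt B)\to\Phi(-x/\sqrt{q(1-q)})$. Dominated convergence, with envelope $e^{-2x^2}$, gives
\[
\sqrt B\,(\Gamma_\psi-q)\to\int_0^\infty\Phi\big(-x/\sqrt{q(1-q)}\big)\,dx=\sqrt{\frac{q(1-q)}{2\pi}} .
\]

\paragraph{Part (d).}
The rank rule is the monotone rule $\psi(\ell)=\mathbf 1\{|\{b:V_b\le\ell_b\}|<K\}$, with independent uniform $V_1,\dots,V_B$. Hence $g(u)=\pr(\mathrm{Bin}(B,u)<K)$. Each binomial point probability integrates to $1/(B+1)$ over $u\in[0,1]$, so $\Gamma_\psi=\Ex K/(B+1)=q$. \qed

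\section{Proof of Theorem~\ref{thm:lasso}}\label{app:lasso}
Work in units of $\sigma/\sqrt n$. Put $h(x)=\sgn(x)(|x|-\Lambda)_+$ and $z=z_{1-q/2}$. The original estimate is $a_j=h(\mu_j+Y_j)$, and a twin's estimate is $\tilde a_j=h(a_j+\tilde Y_j)$. The variables $Y_j$, $\tilde Y_j$ and the bootstrap noises are all independent standard normals.

Since $h$ is monotone, the offsets are $a_j-h(a_j+z_j^\pm)$, where $z_j^-\le z_j^+$ are order statistics of the bootstrap noises of feature $j$. The pairs $(z_j^-,z_j^+)$ are i.i.d.\ and tend to $(-z,z)$ in probability. For large $R$, $|z_j^\pm|$ is at most $4/q$ times the average absolute bootstrap noise, so $\Ex|z_j^\pm|$ is bounded. With $H_j=[h(a_j+z_j^-),h(a_j+z_j^+)]$, the original and twin scores are
\[
e_j=\dist(2a_j-\mu_j,H_j),\qquad \tilde e_j=\dist(\tilde a_j,H_j).
\]

We use two facts. First, a sum of independent indicators with mean $(c+o(1))N$ equals $(c+o_{\pr}(1))N$. In particular, $|\hS|/N\to1$ in probability. Second, for standard normal $Y$ and every real $\mu$,
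\begin{equation}\label{eq:over}
\Ex\big[\,|h(\mu+Y)-h(\mu)|\ \big|\ |\mu+Y|>\Lambda\big]\le2 .
\end{equation}
If $|\mu|\ge\Lambda$, this holds because $h$ is $1$-Lipschitz and the event has probability at least $1/2$. Otherwise it holds because the mean overshoot of $Y$ above a positive level is less than one.

\paragraph{Original scores.}
The following hold conditionally on $j\in\hS$, with probability tending to one uniformly within each group.
\begin{itemize}
\item For null $j$, $H_j=\{0\}$ and $e_j=2|a_j|$. By Mills' ratio, $\Lambda|a_j|$ is asymptotically standard exponential.
\item For moderate $j$, \eqref{eq:over} gives $a_j=h(\mu_j)+O_{\pr}(1)$. Also $|h(\mu_j)|\le(1-\epsilon)\Lambda$ and $|2h(\mu_j)-\mu_j|\ge\epsilon\Lambda$. So $H_j=\{0\}$ and $e_j\ge\epsilon\Lambda/2$.
\item For strong $j$, all arguments of $h$ lie beyond the same threshold, so $e_j=\dist(Y_j,[z_j^-,z_j^+])$.
\end{itemize}
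Consequently, for fixed $x\ge0$ and $t>0$, in probability,
\begin{equation}\label{eq:orig}
L_0(x/\Lambda)\to\pi_0e^{-x/2}+\pi_1+\pi_2q,\qquad
L_0(t)\to\pi_1+2\pi_2\Phi(-z-t).
\end{equation}

\paragraph{The case $\pi_1=1$.}
We have $\tilde e_j\le|\tilde a_j-h(a_j)|+|z_j^+|$. Condition on the original data and on the twin's selected set. By independence across features and \eqref{eq:over}, each selected twin score has conditional mean at most a constant $C$. Markov's inequality gives $\Ex L_1(t)\le C/t$ and then $\pr(\hat T>t)\le C/(qt)$. Thus $\hat T=O_{\pr}(1)$, and \eqref{eq:orig} gives $L_0(\hat T)\to1$.

\paragraph{The case $\pi_1<1$.}
We count, in expectation, the features selected in one twin.
\begin{itemize}
\item Null features with $a_j=0$ contribute $(1-o(1))N_0$. Given selection, $\tilde e_j=|\tilde a_j|$ with probability tending to one, and $\Lambda|\tilde a_j|$ is asymptotically standard exponential.
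\item Moderate features with $a_j=0$ contribute at most $2N_1\Phi(-\Lambda)/\Phi(-(1-\epsilon)\Lambda)=o(N)$.
\item A null or moderate feature with $a_j\ne0$ has $|a_j|\le(1-\epsilon/2)\Lambda$ with conditional probability tending to one. It is then reselected with probability $o(1)$. These features contribute $o(N)$.
\item Strong features contribute $(1+o(1))N_2$, and $\tilde e_j=\dist(\tilde Y_j,[z_j^-,z_j^+])$ with probability tending to one.
\end{itemize}
Therefore, in probability,
\[
L_1(x/\Lambda)\to\frac{\pi_0e^{-x}+\pi_2q}{\pi_0+\pi_2},\qquad
L_1(t)\to\frac{2\pi_2\Phi(-z-t)}{\pi_0+\pi_2}<q .
\]
The $L_b$, $b\ge1$, are bounded and identically distributed, so their average has the same limits in mean, whatever $B$ is. Hence $\hat T\to0$ in probability. If $\pi_0>0$, the first limit also gives $\Lambda\hat T\to\log(1/q)$.

Now use \eqref{eq:orig} and the monotonicity of $L_0$. If $\pi_0>0$, bracket $\Lambda\hat T$ between constants close to $\log(1/q)$. If $\pi_0=0$, bracket $\hat T$ between zero and a small $t$. In both cases $L_0(\hat T)\to\pi_0\sqrt q+\pi_1+\pi_2q$ in probability. Bounded convergence finishes the proof. \qed

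\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
\paragraph{Part (a).}
The vector $\mathbf g=(\beps-\bom)/2\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I_n/2)$ is independent of $\tilde\by$. Condition on $\tilde\by$, which fixes $\tS$ and all $\bv_j$. Since $\by-\bom=\bX\bbeta^*+2\mathbf g$, each $F_j(\alpha)$ misses $\theta_j$ with probability $\alpha$. This settles the case $\alpha m<1$.

Otherwise condition also on $\kappa\in\{1,\dots,m\}$. Write
\begin{equation}\label{eq:AG}
Z_j=A_j+G_j,\qquad W_j=A_j-G_j,
\end{equation}
where $A_j=\bv_j^\top(\tilde\by-\bX\bbeta^*)/(2s_j)$ and $G_j=\bv_j^\top\mathbf g/s_j$. The $A_j$ are fixed, and the $G_j$ are jointly normal with mean zero and covariances $\rho_{jk}/2$.

Fix $j\in\tS$. The vector $(G_k-\rho_{jk}G_j)_k$ is uncorrelated with $G_j$, hence independent of it. So $(U_{jk})_k$, and with it the interval $I_j=[-b_j^-,b_j^+]$, is independent of $G_j$. Since $G_j$ is symmetric,
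\begin{equation}\label{eq:swap}
\pr(\theta_j\notin\CI_j(\alpha))=\pr(A_j+G_j\notin I_j)=\pr(A_j-G_j\notin I_j)=\pr(W_j\notin I_j).
\end{equation}

For $|\rho|<1$ and real $w,U$,
\[
w>|U+\rho w|\iff w>\max\Big\{\frac U{1-\rho},\frac{-U}{1+\rho}\Big\}=\frac{|U|}{1-\rho\sgn(U)} .
\]
Take $w=W_j$, $U=U_{jk}$ and $\rho=\rho_{jk}$, so that $U+\rho w=W_k$. It follows that $W_j>b_j^+$ if and only if $W_j>0$ and fewer than $\kappa$ indices $k\ne j$ have $|W_k|\ge|W_j|$. Taking $w=-W_j$ and $\rho=-\rho_{jk}$ gives the same description of $W_j<-b_j^-$, with $W_j<0$.

Because $|\rho_{jk}|<1$, the $|W_k|$ are almost surely distinct and nonzero. Thus $W_j\notin I_j$ exactly when $|W_j|$ is among the $\kappa$ largest, and
\[
\sum_{j\in\tS}\mathbf 1\{W_j\notin I_j\}=\kappa\quad\text{almost surely}.
\]
By \eqref{eq:swap}, the conditional expected number of misses is $\kappa$. Finally, $\Ex[\kappa\mid\tilde\by]=\alpha m$.

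\paragraph{Part (b).}
Let $D$ be the number of $j\in\tS$ with $\theta_j\notin\CI_j(q-2\eta)$, and let $D'\le D$ count those that lie in $\hS$. Put $a=|\hS\setminus\tS|$ and $d=|\tS\setminus\hS|$. If \eqref{eq:check} holds and $m=0$, then $\hS$ is empty. If it holds and $m\ge1$, the proportion of misses is at most
\[
\frac{D'+a}{m-d+a}\le\frac{D'+a+d}{m+a}\le\frac Dm+\eta,
\]
where the first inequality uses $D'\le m-d$. If \eqref{eq:check} fails, a miss requires $\theta_j\notin F_j(\eta/p)$ for some $j\le p$, and this event has probability at most $\eta$. By (a), the FCR is at most $(q-2\eta)+\eta+\eta=q$.

\paragraph{Part (c).}
With full column rank, $\theta_j=\beta_j^*$. For Step 3, a Gaussian union bound gives $\pr(\bbeta^*\notin\mathcal D)\le\eta$. When $\bbeta^*\in\mathcal D$, at most $\eta|\mathcal A|$ reported features have $|\theta_j-\beta_j^*|>\hat t$. For each other feature, the widened interval covers $\beta_j^*$ whenever the unwidened one covers $\theta_j$. Hence $\FCR\le(q-2\eta)+\eta+\eta=q$. \qed

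\section{Proofs of the Efficiency Results}\label{app:length}
We use the inequality of \citet{Geb}: if $(Y_1,Y_2)$ is bivariate normal with correlation $\rho$, then square-integrable functions $f_1(Y_1)$ and $f_2(Y_2)$ have correlation at most $|\rho|$ in absolute value. For indicators, the covariance is thus at most $|\rho|/4$.

\paragraph{Theorem~\ref{thm:length}(a).}
Let $L_Z(t)$ and $L_W(t)$ be the fractions of $j\in\tS$ with $|Z_j|>t$ and $|W_j|>t$. By \eqref{eq:AG}, given $\tilde\by$ they have the same mean, which decreases continuously from one to zero. Each has conditional variance at most
\[
\frac1{4m^2}\sum_{j,k\in\tS}|\rho_{jk}|\le\frac{m^{-1}+\sqrt r}4=o_{\pr}(1).
\]
Apply Chebyshev's inequality at the points where the conditional mean equals $1/M,\dots,(M-1)/M$, use monotonicity between them, and let $M\to\infty$. This gives $\sup_t|L_Z(t)-L_W(t)|=o_{\pr}(1)$. Define $Q_W$ like $Q$, with $W$ in place of $Z$, and put $\gamma=\epsilon/2$. With probability tending to one,
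\begin{equation}\label{eq:quant}
Q(q+\epsilon)\le Q_W(q+\gamma)\le Q_W(q-\gamma)\le Q(q-\epsilon).
\end{equation}

Let $w=1+\max_{j\in\tS}|W_j|$. For each $j$, at most $mrw^2/\gamma^2=o_{\pr}(m)$ indices $k\ne j$ have $|\rho_{jk}|>\gamma/w$. For all other $k$, the entry \eqref{eq:list} lies between $(|W_k|-\gamma)/(1+\gamma)$ and $(|W_k|+\gamma)/(1-\gamma)$. Since $\kappa/m\to q$, with probability tending to one,
\[
\frac{Q_W(q+\gamma)-\gamma}{1+\gamma}\le b_j^\pm\le\frac{Q_W(q-\gamma)+\gamma}{1-\gamma}
\quad\text{for all }j\in\tS .
\]
Together with \eqref{eq:quant}, this proves the claim.

\paragraph{Theorem~\ref{thm:length}(b).}
Define $Z_j^0$ and $\rho_{jk}^0$ from the nonrandom model $\cM_0$. The $Z_j^0$ are standard normal. The average of $|\rho_{jk}^0|$ over $j,k\in\cS_0$ is nonrandom and at most $m^{-1}+\sqrt r+o_{\pr}(1)$, so it tends to zero. By the inequalities of Gebelein and Chebyshev, the fraction of $j\in\cS_0$ with $|Z_j^0|>t$ tends in probability to $2\Phi(-t)$. The same then holds for $L_Z(t)$. Hence $Q(x)\to z_{1-x/2}$ for each $x\in(0,1)$, and (a) gives $\max_j|b_j^\pm-z_{1-q/2}|=o_{\pr}(1)$.

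Under the last hypothesis, $|\hS\triangle\tS|=o_{\pr}(m)$. So \eqref{eq:check} holds with probability tending to one if $\eta\to0$ slowly enough. Since $q-2\eta\to q$, the claim for Step 2 follows.

\paragraph{Theorem~\ref{thm:length}(c).}
Here $r=0$ and $\cM=\cM_0=\{1,\dots,p\}$. Let $\cS_0$ be the strong group, so that $|\cS_0|/N\to1$. The twin selects $j$ with probability $\pr(|\mu_j/\sqrt2+Y|>\Lambda)$, for standard normal $Y$. This is at most $\pr(j\in\hS)$, and it tends to one uniformly over $\cS_0$. Since $N_0+N_1=o(N)$, both $|\tS\triangle\cS_0|$ and $|\hS\triangle\cS_0|$ have mean $o(N)$. In particular, $m/N\to1$ in probability. \qed

\paragraph{Proposition~\ref{prop:hd}.}
Choose $\eta\to0$ with $\zeta^2\ell/\eta\to0$, where $\ell=\log(2p/\eta)$. Take $n$ so large that $\zeta\le1/2$. Work on the event that $\bbeta^*\in\mathcal D$ and $cs\le m\le Cs$, whose probability tends to one. For $\bbeta\in\mathcal D$, the vector $\mathbf h=\bbeta-\bbeta^*$ is $2s$-sparse, so
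\[
\tfrac n2\|\mathbf h\|_2^2\le\|\bX\mathbf h\|_2^2\le\|\mathbf h\|_1\|\bX^\top\bX\mathbf h\|_\infty
\le4\sigma\sqrt{sn\ell}\,\|\mathbf h\|_2 .
\]
Thus $\|\bbeta_{\tS^c}\|_2\le\|\mathbf h\|_2+\|\tilde\bbeta-\bbeta^*\|_2=O_{\pr}(\sigma\sqrt{s\ell/n})$, uniformly over $\mathcal D$. The bias vector is
\[
(\bv_j^\top\bX\bbeta-\beta_j)_{j\in\tS}=(\bX_{\tS}^\top\bX_{\tS})^{-1}\bX_{\tS}^\top\bX_{\tS^c}\bbeta_{\tS^c},
\]
and by (ii) its norm is at most $2\zeta\|\bbeta_{\tS^c}\|_2$. Its $(\lfloor\eta m\rfloor+1)$th largest absolute entry is at most its norm divided by $\sqrt{\eta m}$. Hence
\[
\hat t=O_{\pr}\big(\sigma\zeta\sqrt{\ell/(\eta n)}\big)=o_{\pr}(\sigma/\sqrt n).
\]
Also $n(\bX_{\tS}^\top\bX_{\tS})^{-1}$ is within $2\zeta$ of the identity in operator norm. So $s_j=(1+O(\zeta))\sigma/\sqrt n$ and $r=O(\zeta^2/m)$. Finally,
\[
\sum_{j\in\tS}W_j^2=O\big(m\|\bX^\top\bom\|_\infty^2/(n\sigma^2)\big)=O_{\pr}(m\log p),
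\]
which gives $r(1+\max_jW_j^2)=O_{\pr}(\zeta^2\log p)=o_{\pr}(1)$. \qed

\begin{thebibliography}{99}
\bibitem[Angelopoulos et~al.(2024)]{CRC} Angelopoulos, A. N., S. Bates, A. Fisch, L. Lei, and T. Schuster (2024). Conformal risk control. \emph{ICLR}. arXiv:2208.02814.
\bibitem[Armstrong et~al.(2022)]{AKP} Armstrong, T. B., M. Koles\'ar, and M. Plagborg-M{\o}ller (2022). Robust empirical Bayes confidence intervals. \emph{Econometrica} 90, 2567--2602.
\bibitem[Barber and Cand\`es(2015)]{BC} Barber, R. F. and E. J. Cand\`es (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.
\bibitem[Benjamini and Yekutieli(2005)]{BY} Benjamini, Y. and D. Yekutieli (2005). False discovery rate-adjusted multiple confidence intervals for selected parameters. \emph{J. Amer. Statist. Assoc.} 100, 71--81.
\bibitem[Berk et~al.(2013)]{Berk} Berk, R., L. Brown, A. Buja, K. Zhang, and L. Zhao (2013). Valid post-selection inference. \emph{Ann. Statist.} 41, 802--837.
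\bibitem[Chatterjee and Lahiri(2010)]{CL} Chatterjee, A. and S. N. Lahiri (2010). Asymptotic properties of the residual bootstrap for Lasso estimators. \emph{Proc. Amer. Math. Soc.} 138, 4497--4509.
\bibitem[Dunn et~al.(2023)]{Dunn} Dunn, R., L. Wasserman, and A. Ramdas (2023). Distribution-free prediction sets for two-layer hierarchical models. \emph{J. Amer. Statist. Assoc.} 118, 2491--2502.
\bibitem[Fithian and Lei(2022)]{FL} Fithian, W. and L. Lei (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118.
\bibitem[Fithian et~al.(2014)]{FST} Fithian, W., D. Sun, and J. Taylor (2014). Optimal inference after model selection. arXiv:1410.2597.
\bibitem[Gebelein(1941)]{Geb} Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21, 364--379.
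\bibitem[Lee et~al.(2016)]{Lee} Lee, J. D., D. L. Sun, Y. Sun, and J. E. Taylor (2016). Exact post-selection inference, with application to the lasso. \emph{Ann. Statist.} 44, 907--927.
\bibitem[Leiner et~al.(2025)]{Leiner} Leiner, J., B. Duan, L. Wasserman, and A. Ramdas (2025). Data fission: splitting a single data point. \emph{J. Amer. Statist. Assoc.} 120, 135--146.
\bibitem[Panigrahi et~al.(2024)]{PFT} Panigrahi, S., K. Fry, and J. Taylor (2024). Exact selective inference with randomization. \emph{Biometrika} 111, 1109--1127.
\bibitem[Rasines and Young(2023)]{RY} Rasines, D. G. and G. A. Young (2023). Splitting strategies for post-selection inference. \emph{Biometrika} 110, 597--614.
\bibitem[Tian and Taylor(2018)]{TT} Tian, X. and J. Taylor (2018). Selective inference with a randomized response. \emph{Ann. Statist.} 46, 679--710.
\bibitem[Wang et~al.(2026)]{WLL} Wang, C., Z. Li, and J. J. Li (2026). TwinPoSI: statistical twins for powerful post-selection inference on population-based regression coefficients. arXiv:2610.39274.
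\bibitem[Xu et~al.(2024)]{Xu} Xu, Z., R. Wang, and A. Ramdas (2024). Post-selection inference for e-value based confidence intervals. \emph{Electron. J. Stat.} 18, 2292--2338.
\bibitem[Zhang and Huang(2008)]{ZH} Zhang, C.-H. and J. Huang (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. \emph{Ann. Statist.} 36, 1567--1594.
\end{thebibliography}
\end{document}
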